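\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Fermionic quantum cosmology of type IV singularities\\ beyond the Born--Oppenheimer approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we solve the Dirac equation of the Eisenhart--Duval extended minisuperspace for the full potential of the generalized Chaplygin gas $P=-A/\rho^{\theta}$. We cover the whole type IV range $-\frac12<\theta<0$ and use no Born--Oppenheimer approximation. Every solution satisfies the conformally invariant DeWitt criterion, with an exponent that we determine exactly, and no solution has to be discarded. With a second lifted coordinate, the result holds for any spatial curvature. The probability current, by contrast, does not vanish: in a flat universe it crosses the singularity unitarily. We prove that a wave packet following the Chaplygin solution stays localized and recollapses, apart from a component with reversed Hubble rate. The probability of this reversal scales as $a_{\max}^{-3(1+2\theta)}$, where $a_{\max}$ is the scale factor at the singularity, and its coefficient is obtained in closed form.
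\end{abstract}

\section{Introduction}
\label{intro}

A quantum theory of the Universe is expected to remain meaningful where the classical Einstein equations break down. The oldest test of this expectation is due to DeWitt \cite{DeWitt}: a singularity is regarded as avoided if the wave function vanishes there.

Finite-time singularities of Friedmann universes fall into four main types \cite{NOT}. At a type I singularity the scale factor $a$, the density $\rho$ and the pressure $P$ all diverge. At type II only the pressure does, and at type III both $\rho$ and $P$ diverge at finite $a$. At type IV, the subject of this work, all three stay finite and the divergence appears in higher derivatives of the Hubble rate $H$. Solutions of the Wheeler--DeWitt equation that avoid types II and III were found in \cite{KKS,BKSM}. Type IV is more resistant. Bouhmadi-L\'opez, Kiefer and Kr\"amer \cite{BKK} found, in the Born--Oppenheimer (B-O) approximation, that only special states vanish there.

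The Eisenhart--Duval lift \cite{Eisenhart,Duval} trades the potential for an additional dimension of the configuration space. Kan, Aoyama, Hasegawa and Shiraishi \cite{Kan} used it to write a covariant Dirac equation for the wave function of the Universe. Kucharski and Balcerzak \cite{KB} applied that equation to the type IV singularity and reported a wave function that vanishes there. Their calculation is the starting point of ours. It assumes flat space, keeps the leading term of the potential, employs a B-O ansatz, and removes the divergent solutions by a boundary condition. It is also restricted to $\theta=-\frac12$, the endpoint of the type IV range, where the classical solution is in fact regular \cite{BKK}. The passage of test fermions through singularities of a classical background, studied recently in \cite{OK}, is a different problem.

The lift also raises a question of principle. The extended metric is fixed only up to a conformal factor, and the wave function changes with that factor. For scalar wave functions, Kiefer, Kwidzinski and Piontek \cite{KKP} dealt with this ambiguity by formulating three criteria: the vanishing of a conformally invariant density, which generalizes DeWitt's condition; the vanishing of the current; and the spreading of wave packets.

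The aim of this study is to remove the five restrictions listed above and to examine all three criteria in the fermionic theory. We find that the first holds for every solution, whereas in flat space the second fails for every nonzero solution and the third fails for semiclassical packets. We also find that the regular solutions reported in \cite{KB} cannot solve the equation displayed there, although the vanishing claimed there is true for the metric from which that work starts.

Section 2 describes the classical model. Section 3 gives the Dirac equation and the invariant form of DeWitt's condition. Section 4 contains the general solution and its behavior at the singularity. Section 5 follows a wave packet through the singularity, with the error estimates collected in Appendix A. Section 6 discusses the results.

\section{The classical type IV singularity}
\label{classical}

We set $\hbar=1$ and $\kappa^2=8\pi G=6$. The generalized Chaplygin gas $P=-A/\rho^\theta$ with $A<0$ is equivalent, in flat space, to a scalar field with the potential \cite{BKK}
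\begin{equation}\label{eq:V}
V(\phi)=-V_1\sinh^{2s}(b|\phi|)\left[1-\sinh^2(b\phi)\right],
\qquad s=-\frac{\theta}{1+\theta},\qquad b=\frac{3(1+\theta)}{\sqrt2},
\end{equation}
where $V_1=\frac12|A|^{1/(1+\theta)}$. This is the full double-well potential of \cite{KB}. The range $-\frac12<\theta<0$ corresponds to $0<s<1$, and $(1+s)(1+\theta)=1$. We work in the strip $|\phi|<\phi_*$, where $\sinh(b\phi_*)=1$. The strip contains both wells, and in it
\begin{equation}\label{eq:mu}
V=-V_1\mu^2,\qquad \mu(\phi)=\sinh^{s}(b|\phi|)\sqrt{1-\sinh^2(b\phi)} .
\end{equation}

With $\alpha=\ln a$, the Chaplygin solution is the curve
\begin{equation}\label{eq:traj}
\alpha-\ln a_{\max}=x_c(\phi)\equiv-\frac{\sqrt2}{b}\ln\cosh(b\phi).
\end{equation}
It reaches $\phi=0$ in finite time and meets a type IV singularity there, unless $1/(1+2\theta)$ is an integer \cite{BKK}. These exceptional values need no separate treatment below.

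For spatial curvature $K\neq0$ we keep the potential \eqref{eq:V}. The line $\phi=0$ remains singular, by the mechanism described in \cite{BG}. Indeed, $\dot H=-3\dot\phi^2+K/a^2$ and $\ddot\phi=-3H\dot\phi-V'$, while $V$ is not twice differentiable at $\phi=0$. Hence $\ddot H$ or $\dddot H$ is singular whenever this line is crossed with $\dot\phi\ne0$.

\section{Dirac Equation and the Avoidance Criterion}
\label{dirac}

In this section we reduce the Dirac equation to a form that does not depend on the conformal factor, and we identify the quantity to which DeWitt's condition applies.

\subsection{Extended Minisuperspace}

The Hamiltonian constraint of the model is
\begin{equation}\label{eq:constraint}
\frac{-\Pi_\alpha^2+\Pi_\phi^2}{2a^3}+U=0,\qquad U=U_1+U_2,\qquad U_1=a^3V(\phi),\qquad U_2=-\frac{Ka}{2},
\end{equation}
with $\Pi_\alpha=-a^3H$ and $\Pi_\phi=a^3\dot\phi$. We give each nonzero term $U_j$ its own coordinate $\chi_j$, as in the generalized lift of Cariglia and Gibbons \cite{CG}:
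\begin{equation}\label{eq:metric}
G_{MN}dX^MdX^N=\Omega^2\Big[a^3(-d\alpha^2+d\phi^2)+\sum_{j=1}^{d-2}\frac{d\chi_j^2}{2U_j}\Big].
\end{equation}
Thus $d=3$ for $K=0$ and $d=4$ otherwise. For any positive $\Omega(\alpha,\phi)$, the null condition for \eqref{eq:metric} reduces to \eqref{eq:constraint} when the momenta conjugate to $\chi_j$ equal one. For $K=0$, the choice $\Omega=1$ is the metric in Eq.~(10) of \cite{KB}. The choice $\Omega^2=|2U|$ is, up to an overall sign, the metric of \cite{Kan}.

\subsection{Dirac Equation}

For a diagonal metric with $h_A=|G_{AA}|^{1/2}$, the massless Dirac equation in the coframe $e^A=h_A\,dX^A$ reads
\begin{equation}\label{eq:dirac}
\sum_A\frac{\gamma^A}{h_A}\Big(\partial_A+\frac12\,\partial_A\ln\frac{\sqrt{|G|}}{h_A}\Big)\Psi=0 .
\end{equation}
The logarithmic term comes from the trace of the spin connection. The totally antisymmetric part of the connection vanishes, because $e^A\wedge de^A=0$ for each $A$. The matrices $\gamma^A$ are unitary, anticommute, and satisfy $(\gamma^A)^2=-\sgn G_{AA}$.

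Extending the rescaling used in \cite{Kan}, we write
\begin{equation}\label{eq:rescale}
\Psi=\Omega^{-\frac{d-1}{2}}\,a^{-\frac34}\prod_j|2U_j|^{\frac14}\;\Phi(\alpha,\phi)\,e^{i\sum_j\chi_j}.
\end{equation}
The prefactor equals $(\sqrt{|G|}/h_A)^{-1/2}$ for both $X^A=\alpha$ and $X^A=\phi$, so it removes the logarithmic terms. After multiplication by $\gamma^2$, Eq.~\eqref{eq:dirac} becomes
\begin{equation}\label{eq:reduced}
\partial_\phi\Phi=\Sigma\,\partial_\alpha\Phi+i\mathcal M\Phi,\qquad
\Sigma=\gamma^2\gamma^1,\qquad
\mathcal M=\sum_j m_j\,\gamma^2\gamma^{2+j},\qquad m_j=|2a^3U_j|^{\frac12}.
\end{equation}
The matrix $\Sigma$ is Hermitian and $\Sigma^2=1$. Other nonzero momenta along $\chi_j$ would only multiply the $m_j$ by constants. Explicitly,
\begin{equation}\label{eq:m}
m_1=\sqrt{2V_1}\,e^{3\alpha}\mu(\phi),\qquad m_2=\sqrt{|K|}\,e^{2\alpha}.
\end{equation}
Therefore $\mathcal M$ is continuous in the whole strip, including the singular line.

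For $K=0$ we take $\gamma^1=\sigma^1$, $\gamma^2=i\sigma^2$ and $\gamma^3=-\sigma^3$. This is the representation of \cite{Kan,KB}, with the factor $i$ in $\sqrt U=i\sqrt{|U|}$ absorbed into $\gamma^3$. Then
\begin{equation}\label{eq:flat}
\partial_\phi\Phi=\sigma^3\partial_\alpha\Phi+i\sqrt{2V_1}\,e^{3\alpha}\mu(\phi)\,\sigma^1\Phi .
\end{equation}

\subsection{Conformally Invariant DeWitt Criterion}

The first criterion of \cite{KKP} requires that $\sqrt{|G|}\,|\Psi|^{2d/(d-2)}$ tend to zero at the singularity. The power is the one that makes this density conformally invariant for a scalar $\Psi$. By \eqref{eq:rescale} a spinor has conformal weight $-(d-1)/2$, so the same requirement selects
\begin{equation}\label{eq:D}
\mathcal D=\sqrt{|G|}\;|\Psi|^{\frac{2d}{d-1}}
=\Big(\prod_j m_j\Big)^{\frac1{d-1}}|\Phi|^{\frac{2d}{d-1}} .
\end{equation}
The second equality follows from \eqref{eq:rescale} and $\sqrt{|G|}=\Omega^da^3\prod_j|2U_j|^{-1/2}$.

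The criterion is $\mathcal D\to0$, in the coordinates $(\alpha,\phi,\chi_j)$ or in any coordinates smoothly related to them across $\phi=0$. Here $|\Psi|^2=\Psi^\dagger\Psi$ is evaluated in the diagonal frame. Since $|\bar\Psi\Psi|\le\Psi^\dagger\Psi$, the criterion also implies the vanishing of the frame-independent density built from $\bar\Psi\Psi$.

\section{Solution for the Full Potential}
\label{solution}

\subsection{General Solution}

Let $\Lambda_\pm=\frac12(1\pm\Sigma)$, and define
\begin{equation}
(T(t)f)(\alpha)=\Lambda_+f(\alpha+t)+\Lambda_-f(\alpha-t).
\end{equation}
Integrating \eqref{eq:reduced} along its characteristics gives
\begin{equation}\label{eq:integral}
\Phi(\phi)=T(\phi-\phi_1)\Phi(\phi_1)+i\int_{\phi_1}^{\phi}T(\phi-t)\mathcal M(t)\Phi(t)\,dt ,
\end{equation}
where the argument $\alpha\in\mathbb R$ is suppressed. By a solution we mean a continuous function satisfying \eqref{eq:integral}. This includes all $C^1$ solutions of \eqref{eq:reduced}. Since $T$ is a group, the validity of \eqref{eq:integral} for one base point $\phi_1$ implies it for all others. Iteration with $f=\Phi(\phi_1)$ yields the Dyson series
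\begin{equation}\label{eq:series}
\begin{aligned}
\Phi(\phi)=T(\phi-\phi_1)f+\sum_{n\ge1}i^n&\int_{\phi_1}^{\phi}dt_1\int_{\phi_1}^{t_1}dt_2\cdots\int_{\phi_1}^{t_{n-1}}dt_n\\
&\times T(\phi-t_1)\mathcal M(t_1)T(t_1-t_2)\cdots\mathcal M(t_n)T(t_n-\phi_1)f .
\end{aligned}
\end{equation}

To prove convergence we use the norm $|z|_*=\max(|\Lambda_+z|,|\Lambda_-z|)$, whose supremum is not increased by $T$. The series at $(\alpha,\phi)$ involves only the compact triangle with apex $(\alpha,\phi)$ and base $\{(\alpha',\phi_1):|\alpha'-\alpha|\le|\phi-\phi_1|\}$. Let $\bar m$ be the maximum of $\sqrt2\,\|\mathcal M\|$ on this triangle. The $n$-th term is then bounded by
\begin{equation}\label{eq:bound}
\frac{(\bar m\,|\phi-\phi_1|)^n}{n!}\,\max_{\rm base}|f|_* .
\end{equation}
Hence, for every continuous $f$, the series converges locally uniformly in the whole strip and solves \eqref{eq:integral}. If $f$ is $C^1$, the series differentiated in $\alpha$ converges in the same way, and $\Phi$ is $C^1$. The solution is unique, because the remainder after $n$ iterations obeys \eqref{eq:bound} with the maximum of $|\Phi|_*$ over the triangle in place of that of $|f|_*$.

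Now take any solution defined only for $0<\phi<\phi_*$, with no assumption on its behavior as $\phi\to0$ or $|\alpha|\to\infty$. Choose $\phi_1$ in this interval. By uniqueness the solution equals the series \eqref{eq:series}, which is continuous in the whole strip. It therefore has a locally uniform limit at $\phi=0$, and we may move the base point there. The same holds on the side $\phi<0$. Inserting $\mu=(b|\phi|)^s(1+O(\phi^2))$ into \eqref{eq:rescale} and \eqref{eq:D}, we obtain the first result.

\begin{result}\label{res:1}
Let $-\frac12\le\theta<0$, let $K$ be arbitrary, and use the metric \eqref{eq:metric} with the full potential \eqref{eq:V}. The solutions on either side of the singular line are exactly the series \eqref{eq:series} with $\phi_1=0$ and an arbitrary continuous spinor $f(\alpha)$. As $\phi\to0$, locally uniformly in $\alpha$,
\begin{align}
|\Psi|&=c_1(\alpha)\,|\phi|^{s/2}\,\big(|f(\alpha)|+o(1)\big) &&\text{for }\Omega=1,\label{eq:rate1}\\
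\mathcal D&=c_2(\alpha)\,|\phi|^{s/(d-1)}\big(|f(\alpha)|^{\frac{2d}{d-1}}+o(1)\big) &&\text{for every }\Omega,\label{eq:rate2}
\end{align}
where $c_1,c_2>0$ do not depend on the solution. Thus every solution satisfies the conformally invariant DeWitt criterion. The exponents are attained by every nonzero solution, since $f\equiv0$ implies $\Phi\equiv0$.
\end{result}

For $K=0$ the coefficients are $c_1=(2V_1)^{1/4}b^{s/2}$ and $c_2=a^{3/2}c_1$.

The vanishing extends to the phantom model of \cite{BKK}, in which $V\propto\sin^{2s}(b|\phi|)[1+\sin^2(b\phi)]$ and the sign of $d\phi^2$ in \eqref{eq:metric} is reversed. Equations \eqref{eq:rescale} and \eqref{eq:D} are unchanged, and
\[
(\gamma^1\partial_\alpha+\gamma^2\partial_\phi)\Phi=-i\sum_jm_j\gamma^{2+j}\Phi .
\]
The operator on the left now squares to the Laplacian. Let $\Phi\in L^2_{\rm loc}$ solve this equation, as a distribution, in a two-sided neighborhood of $\phi=0$. Elliptic regularity gives $\Phi\in W^{1,2}_{\rm loc}\subset L^4_{\rm loc}$, and a second application gives $\Phi\in W^{1,4}_{\rm loc}\subset C^0$. Hence $|\Psi|$ (for $\Omega=1$) and $\mathcal D$ vanish at least as fast as in \eqref{eq:rate1} and \eqref{eq:rate2}. From here on we return to the ordinary field.

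\subsection{Other Conformal Factors and the Current}
\label{current}

Equation (14) of \cite{KB} contains the combination $4U\partial_\phi+\partial_\phi U$. It is Eq.~\eqref{eq:dirac} for $\Omega^2=|2U|$, whereas $\Omega=1$ gives $4U\partial_\phi-\partial_\phi U$. For $K=0$ its solutions are, by \eqref{eq:rescale},
\begin{equation}
\Psi=a^{-3/4}|2U|^{-1/4}\,\Phi\,e^{i\chi_1}.
\end{equation}
They grow as $|\phi|^{-s/2}$ wherever $f(\alpha)\neq0$. Boundedness at the singular line therefore forces $f\equiv0$, and so $\Psi\equiv0$. The B-O ansatz does not change this. In the operator (18) of \cite{KB} the derivative enters as $2\partial_\phi+1/\phi$. If $\psi$ lies in its kernel, then $|\phi|^{1/2}\psi$ solves a first-order linear system with continuous coefficients, and it vanishes identically if it vanishes at $\phi=0$.

Next let $K\ge0$. Then every $U_j$ is negative for $0<|\phi|<\phi_*$, so the metric \eqref{eq:metric} is Lorentzian with $\phi$ as its time. The matrices $\gamma^{2+j}$ and $\mathcal M$ are Hermitian, and \eqref{eq:reduced} implies
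\begin{equation}\label{eq:current}
\partial_\phi J^\phi+\partial_\alpha J^\alpha=0,\qquad J^\phi=\Phi^\dagger\Phi,\qquad J^\alpha=-\Phi^\dagger\Sigma\Phi .
\end{equation}
This is the Dirac current density, and it does not depend on $\Omega$. Compactly supported $C^1$ data stay compactly supported by \eqref{eq:bound}, and they keep the norm $\|\Phi\|^2=\int|\Phi|^2d\alpha$ by \eqref{eq:current}. The evolution is invertible, so it extends to a unitary map of $L^2(\mathbb R)$. We have thus shown the following.

\begin{result}\label{res:2}
For $K=0$ and $\Omega^2=|2U|$, no nonzero solution stays bounded as $\phi\to0$ for all $\alpha$. For $K\ge0$, the series \eqref{eq:series} defines a unitary evolution in $\phi$ across the singularity. The flux $J^\phi(\alpha,0)=|f(\alpha)|^2$ vanishes identically only for the zero solution.
\end{result}

Because the metric degenerates at $\phi=0$, joining the two sides by continuity of $\Phi$ is a choice. For $K=0$ it is the choice inherited from closed universes. Lift the whole of $U$ with a single coordinate, as in \cite{Kan}, and take $K>0$. The metric is then nondegenerate throughout the strip, and $m_1$ in \eqref{eq:flat} is replaced by $(m_1^2+Ke^{4\alpha})^{1/2}$. This tends to $m_1$ locally uniformly as $K\to0^+$, so by \eqref{eq:bound} the solutions tend to ours. Result \ref{res:1} concerns one side at a time and needs no junction condition.

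\section{Passage of a Wave Packet Through the Singularity}
\label{packet}

We now determine what lies beyond the singularity for a universe that approaches it along the Chaplygin solution. Let $K=0$ and $-\frac12<\theta<0$, and fix $0<\phi_0<\phi_*$. With
\begin{equation}
x=\alpha-\ln a_{\max},\qquad \epsilon=\frac{1}{\sqrt{2V_1}\,a_{\max}^3},
\end{equation}
Eq.~\eqref{eq:flat} takes the form
\begin{equation}\label{eq:semi}
-i\epsilon\,\partial_\phi\Phi=\left(-i\epsilon\,\sigma^3\partial_x+e^{3x}\mu\,\sigma^1\right)\Phi .
\end{equation}
A large universe corresponds to $\epsilon\to0$.

The two adiabatic levels of \eqref{eq:semi} are $\pm(\epsilon^2\Pi_\alpha^2+e^{6x}\mu^2)^{1/2}$. They meet at $\phi=\Pi_\alpha=0$, which is exactly the singular point of the Chaplygin solution. The singularity is therefore a level crossing. Smooth crossings are well understood, both for two-level systems \cite{Zener,VS} and for wave packets \cite{Hagedorn,FLR}. We borrow the moving wave packet ansatz from \cite{Hagedorn}, and the device of excising a small interval around the crossing from \cite{BF}. Here the gap closes as $|\phi|^s$ with $s<1$, so the estimates have to be derived anew.

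\subsection{The Transmitted Packet}

Along the trajectory \eqref{eq:traj}, define
\begin{equation}
n_3=\sqrt2\tanh(b\phi),\qquad n_1=\sqrt{1-n_3^2},\qquad
E=\frac{\sinh^s(b|\phi|)}{\cosh^{1+2s}(b\phi)},\qquad \xi=En_3 .
\end{equation}
Primes will denote $\partial_\phi$. Using $\sqrt2\,b(1+s)=3$, one finds
\begin{equation}\label{eq:identities}
e^{3x_c}\mu=En_1,\qquad x_c'=-n_3,\qquad \xi'=3En_1^2 .
\end{equation}
The classical momenta are $\Pi_\alpha=\xi/\epsilon$ and $\Pi_\phi=E/\epsilon$. The universe thus expands for $\phi<0$ and contracts for $\phi>0$.

We pass to a frame moving with the trajectory,
\begin{equation}\label{eq:frame}
\Phi=\epsilon^{-1/4}e^{i[S+\xi(x-x_c)]/\epsilon}\,v(y,\phi),\qquad
y=\frac{x-x_c}{\sqrt\epsilon},\qquad S=\int_0^\phi En_1^2\,dt .
\end{equation}
This map preserves the $L^2$ norm. With $D=-i\partial_y$, the identities \eqref{eq:identities} turn \eqref{eq:semi} into the exact equation $-i\epsilon v'=Lv$, where $L=L_0+\sqrt\epsilon L_1+\epsilon L_2+\epsilon^{3/2}L_3$ and
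\begin{equation}\label{eq:L}
\begin{aligned}
L_0&=E\,(n_1\sigma^1+n_3\sigma^3-1), &
L_1&=(\sigma^3-n_3)D+3En_1(\sigma^1-n_1)\,y,\\
L_2&=\tfrac92En_1y^2\sigma^1, &
L_3&=En_1\,\epsilon^{-3/2}\big(e^{3\sqrt\epsilon y}-1-3\sqrt\epsilon\,y-\tfrac92\epsilon y^2\big)\sigma^1 .
\end{aligned}
\end{equation}
Let $\mathcal R(\phi,\phi_1)$ be its propagator, which is unitary by Result \ref{res:2}. If $\tilde v$ is absolutely continuous in $\phi$, and smooth with Gaussian decay in $y$, then
\begin{equation}\label{eq:duhamel}
\tilde v(\phi)-\mathcal R(\phi,\phi_1)\tilde v(\phi_1)=\frac i\epsilon\int_{\phi_1}^{\phi}\mathcal R(\phi,t)\,(-i\epsilon\partial_t-L)\tilde v(t)\,dt .
\end{equation}
This follows by differentiating the scalar product of $\tilde v$ with an arbitrary compactly supported $C^1$ solution.

Write $n_3=\cos\eta$ and $n_1=\sin\eta$. The angle $\eta$ is smooth on $[-\phi_0,\phi_0]$ and $\eta(0)=\pi/2$. The spinors
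\begin{equation}
u_+=\begin{pmatrix}\cos(\eta/2)\\ \sin(\eta/2)\end{pmatrix},\qquad
u_-=\begin{pmatrix}-\sin(\eta/2)\\ \cos(\eta/2)\end{pmatrix}
\end{equation}
satisfy $\sigma^3u_\pm=\pm n_3u_\pm-n_1u_\mp$ and $\sigma^1u_\pm=\pm n_1u_\pm+n_3u_\mp$. Consequently $L_0u_+=0$ and $L_0u_-=-2Eu_-$, and for a scalar function $k$,
\begin{equation}\label{eq:L1}
\begin{gathered}
L_1(ku_+)=(Bk)u_-,\qquad L_1(ku_-)=(Bk)u_++(Zk)u_-,\\
B=-n_1(D-3\xi y),\qquad Z=-2n_3D-6En_1^2y .
\end{gathered}
\end{equation}

Let $g_0(y)$ be a polynomial times $e^{-cy^2}$, with $\operatorname{Re}c>0$. We define the profile of the packet by
\begin{equation}\label{eq:g}
g(\phi)=e^{3i\xi y^2/2}\,e^{i\mathcal TD^2/2}g_0,\qquad \mathcal T(\phi)=\int_0^\phi\frac{n_1^2}{E}\,dt .
\end{equation}
The integral converges because $s<1$. By \eqref{eq:identities}, the profile obeys
\begin{equation}\label{eq:profile}
-ig'=\Big(\frac{B^2}{2E}+\frac92En_1^2y^2\Big)g .
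\end{equation}

The adiabatic corrections to $gu_+$ contain $1/E$ and diverge at the singularity. We cut them off by setting
\begin{equation}\label{eq:scales}
\omega(\phi)=\frac1{E(\max(|\phi|,\delta))},\qquad \delta=\epsilon^{1+\theta},\qquad
\nu=\epsilon^{\frac12+\theta}.
\end{equation}
Note that $\delta^{1+s}=\epsilon$ and $\nu=\delta/\sqrt\epsilon=\sqrt\epsilon\,\delta^{-s}$, and that $\sqrt\epsilon\ll\nu\ll1$. The comparison function is
\begin{equation}\label{eq:va}
\begin{gathered}
v_a=gu_++(\sqrt\epsilon\,k_1+\epsilon k_2)u_-,\qquad k_1=\tfrac12\omega Bg,\qquad k_2=\tfrac12\omega F,\\
F=Zk_1+\big(\tfrac i2\eta'+\tfrac92\xi n_1y^2\big)g .
\end{gathered}
\end{equation}
Appendix A shows that $\|v_a-gu_+\|\le C\sqrt\epsilon\,\omega$. This is $O(\nu)$ on the whole interval and $O(\sqrt\epsilon)$ at $\pm\phi_0$. It also shows that
\begin{equation}\label{eq:residual}
\begin{gathered}
(-i\epsilon\partial_\phi-L)v_a=r_0+r_1,\qquad
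r_0=-\sqrt\epsilon\,\big(1-E\omega+\tfrac i2\epsilon\omega'\big)\,z,\qquad z=(Bg)u_-,\\
\frac1\epsilon\int_{-\phi_0}^{\phi_0}\|r_0\|\,d\phi=O(\nu),\qquad
\frac1\epsilon\int_{-\phi_0}^{\phi_0}\|r_1\|\,d\phi=o(\nu).
\end{gathered}
\end{equation}
Let $v$ be the exact solution that equals $gu_+$ at some $\phi_1\in[-\phi_0,\phi_0]$. Then \eqref{eq:duhamel} and unitarity give
\begin{equation}\label{eq:follow}
\sup_{|\phi|\le\phi_0}\|v-gu_+\|=O(\nu).
\end{equation}

\subsection{Probability of Reversal}

Take $\|g_0\|=1$ and $\phi_1=-\phi_0$, so that $v$ starts as an expanding packet. Let $Q$ be the projector onto $\Pi_\alpha<0$, that is, onto $H>0$. The quantity
\begin{equation}
\mathcal P=\|Q\,v(\phi_0)\|^2
\end{equation}
is the probability of finding a positive Hubble rate beyond the singularity, where the classical solution contracts. We compute it in three steps.

First we isolate the wave produced at the crossing. Substituting $t=\delta\tau$ in \eqref{eq:duhamel} and using \eqref{eq:residual}, we get
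\begin{equation}\label{eq:step1}
(v-v_a)(\phi_0)=i\nu\,\mathcal R(\phi_0,0)\int_{|\tau|\le\phi_0/\delta}\zeta_\epsilon(\tau)\,\mathcal R(0,\delta\tau)\,z(\delta\tau)\,d\tau+o(\nu),
\end{equation}
where $\zeta_\epsilon(\tau)$ is the value of $1-E\omega+\frac i2\epsilon\omega'$ at $\phi=\delta\tau$. Introduce
\begin{equation}
\Xi(\tau)=\lambda\,\sgn(\tau)|\tau|^{1+s},\qquad \lambda=\frac{2b^s}{1+s},\qquad
\hat\omega(\tau)=\frac{1}{b^{s}\max(|\tau|,1)^{s}} .
\end{equation}
Since $E=(b|\phi|)^s$ times a smooth positive function equal to one at $\phi=0$, we have $|\zeta_\epsilon|\le C(1+|\tau|)^{-1-s}$ and, for $|\tau|\neq1$,
\begin{equation}
\zeta_\epsilon\to\zeta=1-\frac12\,\hat\omega\,\frac{d\Xi}{d\tau}+\frac i2\,\frac{d\hat\omega}{d\tau}.
\end{equation}
Fix $\tau$. For $|t|\le\delta|\tau|$, Eq.~\eqref{eq:L} gives $\|(L+2E)z(0)\|=O(E|t|+\sqrt\epsilon)=O(\sqrt\epsilon)$. Applying \eqref{eq:duhamel} to $\exp(-\frac{2i}{\epsilon}\int_0^tE)\,z(0)$, we see that this function differs from $\mathcal R(t,0)z(0)$ by $O(\delta/\sqrt\epsilon)=o(1)$. Moreover, $\frac2\epsilon\int_0^{\delta\tau}E\to\Xi(\tau)$ and $z(\delta\tau)\to z(0)$. Therefore
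\[
\mathcal R(0,\delta\tau)z(\delta\tau)\to e^{i\Xi(\tau)}z(0)
\]
in norm. Dominated convergence now turns \eqref{eq:step1} into
\begin{equation}\label{eq:step2}
(v-v_a)(\phi_0)=i\nu\,\mathcal I\,\mathcal R(\phi_0,0)z(0)+o(\nu),\qquad \mathcal I=\int_{-\infty}^{\infty}\zeta\,e^{i\Xi}\,d\tau ,
\end{equation}
with $z(0)=-(Dg_0)\,u_-(0)$.

Second, we evaluate $\mathcal I$. We have $\zeta e^{i\Xi}=e^{i\Xi}+\frac{d}{d\tau}\big(\frac i2\hat\omega e^{i\Xi}\big)$, and $\hat\omega$ vanishes at infinity, so the cutoff drops out:
\begin{equation}
\mathcal I=2\int_0^\infty\cos(\lambda\tau^{1+s})\,d\tau
=2\,\Gamma(2+\theta)\,\lambda^{-(1+\theta)}\cos\frac{\pi(1+\theta)}2 .
\end{equation}
Using $\lambda=2(1+\theta)b^s$, $s(1+\theta)=-\theta$ and $b^2=\frac92(1+\theta)^2$, this gives
\begin{equation}\label{eq:I}
\mathcal I^2=\Big(\frac98\Big)^{\theta}\,\Gamma(1+\theta)^2\sin^2\frac{\pi\theta}{2}.
\end{equation}

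Third, we apply $Q$. In the frame \eqref{eq:frame} it projects onto $\xi+\sqrt\epsilon D<0$. Since $\xi(\phi_0)>0$, any spinor $\tilde v$ at $\phi_0$ satisfies
\begin{equation}\label{eq:Q}
\|Q\tilde v\|\le\frac{\sqrt\epsilon}{\xi(\phi_0)}\,\|D\tilde v\| .
\end{equation}
In particular $\|Qv_a(\phi_0)\|=O(\sqrt\epsilon)=o(\nu)$.

To treat the remaining term in \eqref{eq:step2}, note that $\Phi\mapsto\sigma^3\Phi^*$ maps solutions of \eqref{eq:semi} to solutions and reverses $\Pi_\alpha$. At $\phi=0$ we have $S=\xi=x_c=0$ and $\sigma^3u_-=-u_+$, so this map sends $z(0)$ to $(Dg_0)^*u_+(0)$. The function $(Dg_0)^*$ is again a polynomial times a Gaussian. Hence \eqref{eq:follow} applies to it with $\phi_1=0$, and by \eqref{eq:Q} the $Q$-projection of the resulting solution at $\phi_0$ is $O(\nu)$. Undoing the map, we find $\|(1-Q)\mathcal R(\phi_0,0)z(0)\|=O(\nu)$. Together with \eqref{eq:step2}, this yields $\|Qv(\phi_0)\|=\nu\,\mathcal I\,\|Dg_0\|+o(\nu)$, which proves the last result.

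\begin{result}\label{res:3}
Let $K=0$ and $-\frac12<\theta<0$, and let $g_0$ be a normalized polynomial times a Gaussian. Consider the exact solution \eqref{eq:frame} with $v=gu_+$ at $\phi=-\phi_0$, where $g$ is given by \eqref{eq:g}. As $\epsilon\to0$, it differs in norm from the packet $gu_+$ by $O(\epsilon^{1/2+\theta})$, uniformly for $|\phi|\le\phi_0$. It therefore follows the classical curve \eqref{eq:traj} through the singularity, concentrated in a window of order $\sqrt\epsilon$ in $\alpha$. The probability of a positive Hubble rate at $\phi_0$ is
\begin{equation}\label{eq:P}
\mathcal P=\Big(\frac98\Big)^{\theta}\,\Gamma(1+\theta)^2\,\sin^2\!\Big(\frac{\pi\theta}{2}\Big)\,\|\partial_yg_0\|^2\;\epsilon^{1+2\theta}\,\big(1+o(1)\big).
\end{equation}
In particular, the error exponent $\frac12+\theta$ cannot be improved.
\end{result}

By \eqref{eq:g}, $\|\partial_yg_0\|=\|(D-3\xi y)g\|$ at every $\phi$, so the coefficient can be read off from the incoming packet. For $g_0\propto e^{-y^2/(4\Delta^2)}$ one has $\|\partial_yg_0\|^2=1/(4\Delta^2)$.

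\section{Conclusion}
\label{conclusion}

In fermionic quantum cosmology, DeWitt's condition at a type IV singularity follows from the Dirac equation itself. It holds in conformally invariant form, for every solution, for the full potential and for all $\theta$ in the type IV range. In Wheeler--DeWitt cosmology it was found only for special states \cite{BKK}. The vanishing proposed in \cite{KB} is confirmed for the metric stated there, but by a different mechanism: Result \ref{res:2} shows that it cannot be obtained by discarding divergent solutions.

The meaning of this vanishing needs some discussion. It comes from the degeneration of the lifted metric where $V=0$, and it would occur at a regular zero of $V$ as well. It is independent of the conformal factor but not of the lift. If a single coordinate is used for $K\neq0$, then $U\neq0$ at $\phi=0$ and $\mathcal D$ tends to a positive multiple of $|f|^3$. Nor does the vanishing make the singularity a barrier, since for $K\geq0$ the entire conserved flux crosses it. A similar disagreement between the criteria was found for the big rip in \cite{KKP}.

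The role of the adiabatic approximation is also clarified. The gap between the two levels closes at the singularity, but for $\theta>-\frac12$ the integral of $1/E$ is finite and the leading adiabatic packet survives. Its first correction has amplitude $\epsilon^{1/2+\theta}$ instead of $\epsilon^{1/2}$, and it lies on the same classical curve with both momenta reversed. At $\theta=-\frac12$ the integral diverges and the exponent in \eqref{eq:P} vanishes. This endpoint, used for the explicit solutions of \cite{BKK,KB}, is covered by Results \ref{res:1} and \ref{res:2} but not by Result \ref{res:3}.

It should be noted that Result \ref{res:3} assumes flat space and the junction condition of Section \ref{current}. Unitarity in $\phi$ has been shown only for $|\phi|<\phi_*$. Beyond that value $V$ is positive and $\phi$ ceases to be the time coordinate. Connecting these solutions to the big bang region remains open.

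\appendix
\section{Appendix}
\label{appendix}

Here we prove \eqref{eq:residual} and the bound on $v_a-gu_+$. Throughout, $|\phi|\le\phi_0$, $\epsilon$ is small, and $C$ denotes constants independent of $\epsilon$.

Insert \eqref{eq:va} into $-i\epsilon\partial_\phi-L$, and use \eqref{eq:L1}, \eqref{eq:profile} and $u_+'=\frac12\eta'u_-$. The coefficients of the lowest terms are
\begin{align*}
\sqrt\epsilon\,u_-:&\qquad 2Ek_1-Bg=-(1-E\omega)Bg,\\
\epsilon\,u_+:&\qquad -ig'-Bk_1-\tfrac92En_1^2y^2g=\tfrac12(E^{-1}-\omega)B^2g,\\
\epsilon\,u_-:&\qquad 2Ek_2-Zk_1-\big(\tfrac i2\eta'+\tfrac92\xi n_1y^2\big)g=-(1-E\omega)F .
\end{align*}
Since $k_1u_-=\frac12\omega z$, the first line and the part of $-i\epsilon^{3/2}(k_1u_-)'$ containing $\omega'$ make up $r_0$. All remaining terms are
\begin{equation}\label{eq:r1}
\begin{aligned}
\frac{r_1}{\epsilon}={}&\tfrac12(E^{-1}-\omega)(B^2g)u_+-(1-E\omega)Fu_-
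-\tfrac i2\sqrt\epsilon\,\omega z'-i\epsilon\,(k_2u_-)'\\
&-\sqrt\epsilon\,\Big[L_1(k_2u_-)+L_2(k_1+\sqrt\epsilon\,k_2)u_-+L_3v_a\Big].
\end{aligned}
\end{equation}

The coefficients obey
\[
C^{-1}|\phi|^s\le E\le C|\phi|^s,\qquad |E'|\le C|\phi|^{s-1},\qquad |n_3|\le C|\phi|,\qquad |L_3|\le C|y|^3e^{3|y|},
\]
the last by Taylor's theorem. The function $q=|\phi|^{-s}+|\phi|^{s-1}$ is integrable because $0<s<1$. From \eqref{eq:scales},
\begin{equation}\label{eq:omega}
C^{-1}\le\omega\le C\min(\delta^{-s},|\phi|^{-s}),\qquad
\int\omega\le C,\qquad \int|\omega'|\le C\delta^{-s},\qquad \int\omega q=o(\delta^{-s}).
\end{equation}
The last relation follows by dominated convergence, since $\delta^s\omega$ is bounded and tends to zero for $\phi\ne0$.

For a function $k(y,\phi)$, write $k=\mathcal O(w)$ if $\|e^{3|y|}y^jD^lk\|\le C_{jl}\,w(\phi)$ for all $j,l\ge0$. The free evolution $e^{i\mathcal TD^2/2}$ maps a polynomial times a decaying Gaussian to a function of the same form, with coefficients smooth in $\mathcal T$. Both $\mathcal T$ and $\xi$ are bounded. Hence $g=\mathcal O(1)$, and \eqref{eq:profile} gives $g'=\mathcal O(q)$. It follows that
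\[
z=\mathcal O(1),\qquad z'=\mathcal O(q),\qquad k_1=\mathcal O(\omega),\qquad k_1'=\mathcal O(|\omega'|+\omega q).
\]
The coefficients of $Z$ are bounded by $C|\phi|^s$ and their derivatives by $Cq$. Therefore $F=\mathcal O(1)$ and $F'=\mathcal O(|\omega'|+\omega q)$, which gives
\[
k_2=\mathcal O(\omega),\qquad (k_2u_-)'=\mathcal O\big(\delta^{-s}(|\omega'|+\omega q)\big).
\]
In particular $v_a-gu_+=\mathcal O(\sqrt\epsilon\,\omega)$, as claimed in Section \ref{packet}.

The factors $E^{-1}-\omega$ and $1-E\omega$ vanish for $|\phi|>\delta$. For $|\phi|\le\delta$ they are bounded by $C|\phi|^{-s}$ and $C$, respectively. By \eqref{eq:omega}, the integrated norms of the five terms in \eqref{eq:r1} are, in order,
\[
O(\delta^{1-s})=O(\nu^2),\qquad O(\delta),\qquad o(\sqrt\epsilon\,\delta^{-s})=o(\nu),\qquad O(\epsilon\,\delta^{-2s})=O(\nu^2),\qquad O(\sqrt\epsilon).
\]
Each of them is $o(\nu)$. Finally,
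\[
\frac1\epsilon\int\|r_0\|\,d\phi\le C\Big(\frac{\delta}{\sqrt\epsilon}+\sqrt\epsilon\,\delta^{-s}\Big)=O(\nu),
\]
which completes the proof of \eqref{eq:residual}.

\begin{thebibliography}{99}

\bibitem{DeWitt} B. S. DeWitt, Phys. Rev. \textbf{160}, (1967) 1113.

\bibitem{NOT} S. Nojiri, S. D. Odintsov, S. Tsujikawa, Phys. Rev. D \textbf{71}, (2005) 063004.

\bibitem{KKS} A. Y. Kamenshchik, C. Kiefer, B. Sandh\"ofer, Phys. Rev. D \textbf{76}, (2007) 064032, arXiv:0705.1688.

\bibitem{BKSM} M. Bouhmadi-L\'opez, C. Kiefer, B. Sandh\"ofer, P. Vargas Moniz, Phys. Rev. D \textbf{79}, (2009) 124035, arXiv:0905.2421.

\bibitem{BKK} M. Bouhmadi-L\'opez, C. Kiefer, M. Kr\"amer, Phys. Rev. D \textbf{89}, (2014) 064016, arXiv:1312.5976.

\bibitem{Eisenhart} L. P. Eisenhart, Ann. Math. \textbf{30}, (1928) 591.

\bibitem{Duval} C. Duval, G. Burdet, H. P. K\"unzle, M. Perrin, Phys. Rev. D \textbf{31}, (1985) 1841.

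\bibitem{Kan} N. Kan, T. Aoyama, T. Hasegawa, K. Shiraishi, Phys. Rev. D \textbf{104}, (2021) 086001, arXiv:2105.09514.

\bibitem{KB} P. Kucharski, A. Balcerzak, Eur. Phys. J. C \textbf{85}, (2025), doi:10.1140/epjc/s10052-025-14615-x, arXiv:2505.06103. Equation numbers refer to the arXiv version.

\bibitem{OK} S. W. P. Oliveira, A. Yu. Kamenshchik, arXiv:2605.22623 (2026).

\bibitem{KKP} C. Kiefer, N. Kwidzinski, D. Piontek, Eur. Phys. J. C \textbf{79}, (2019) 686, arXiv:1903.04391.

\bibitem{BG} J. D. Barrow, A. A. H. Graham, Phys. Rev. D \textbf{91}, (2015) 083513.

\bibitem{CG} M. Cariglia, G. W. Gibbons, J. Math. Phys. \textbf{55}, (2014) 022701, arXiv:1312.2019.

\bibitem{Zener} C. Zener, Proc. R. Soc. Lond. A \textbf{137}, (1932) 696.

\bibitem{VS} N. V. Vitanov, K.-A. Suominen, Phys. Rev. A \textbf{59}, (1999) 4580, arXiv:quant-ph/9811065.

\bibitem{Hagedorn} G. A. Hagedorn, Mem. Amer. Math. Soc. \textbf{111}, (1994) no. 536.

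\bibitem{FLR} C. Fermanian-Kammerer, C. Lasser, D. Robert, arXiv:2001.07484 (2020).

\bibitem{BF} M. Born, V. Fock, Z. Phys. \textbf{51}, (1928) 165.

\end{thebibliography}

\end{document}
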